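\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{propo}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\xh}{\widehat{\mathbf x}}
\newcommand{\ab}{\mathbf a}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\z}{\mathbf z}
\newcommand{\tb}{\mathbf t}
\newcommand{\pb}{\mathbf p}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\B}{\mathbf B}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Xc}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar r}
\newcommand{\prox}{\operatorname{prox}}
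\newcommand{\corr}{\operatorname{corr}}

\title{Sharp Asymptotics for All Convex Losses at Once,\\ and the Exact Optimal Performance in Binary Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider convex empirical risk minimization with binary labels and Gaussian features, when the sample size is proportional to the dimension. We prove that the three equations known to describe a fixed estimator hold \emph{simultaneously for all convex losses and all ridge parameters}, on one event and with a polynomially small error. The loss may be non-smooth and may depend on the data. The link function and the sampling ratio are arbitrary. We then find the exact best correlation that a convex loss can achieve, for every link, and construct a loss that achieves it. For the Logistic and Probit models this proves a conjecture of Taheri, Pedarsani and Thrampoulidis. For the Noisy Signed model it shows that their Fisher information bound underestimates the optimal error by an unbounded factor.
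\end{abstract}

\section{Introduction}

\subsection{Motivation}
Taheri, Pedarsani and Thrampoulidis \cite{TPT20} showed that three scalar equations govern convex empirical risk minimization (ERM) in high-dimensional binary models. Their theorem concerns one loss, fixed before the data are drawn. It assumes that the minimizers are bounded and that the equations have a unique solution. From it they derived a Fisher information bound on the performance of such losses. The bound is attained when a certain candidate loss happens to be convex.

Two questions remain. Losses are often tuned on the sample, so does the prediction survive an arbitrary data-dependent choice? And what is the best performance when the candidate is not convex? This paper answers both.

\medskip\noindent\textbf{Notation.}
For a random variable, $\|X\|=(\E X^2)^{1/2}$. On $\R^m$ we put $\langle\ub,\vb\rangle_m=\ub^T\vb/m$, with norm $\|\cdot\|_m$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $(t)_-=\min\{t,0\}$. Positive constants $C,c_0$ may change from line to line.

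\subsection{Problem statement}
\noindent\textbf{Model.}
We observe $m$ independent pairs $(\ab_i,y_i)$ with $\ab_i\sim\mathcal N(0,\mathbf I_n)$ and $y_i=f(\ab_i^T\x_0)$. Here $\|\x_0\|_2=1$, and $f:\R\to\{\pm1\}$ is an arbitrary, possibly random, link. Let $\B$ have rows $y_i\ab_i^T$. Limits are taken as $m,n\to\infty$ with $m/n\to\delta\in(0,\infty)$.

\medskip\noindent\textbf{Loss function.}
A \emph{loss} is a proper, lower semicontinuous, convex function $\ell:\R\to\R\cup\{+\infty\}$. For $r\ge0$ we study
\begin{equation}\label{eq:erm}
\min_{\x}\ \frac1m\sum_{i=1}^m\ell(y_i\ab_i^T\x)+\frac r2\|\x\|_2^2 .
\end{equation}
The setting of \cite{TPT20} is $r=0$, $\delta>1$ and $\ell$ finite. We call $(\xh,\ub)$ a \emph{regular pair} for $(\ell,r)$, and $\xh$ a \emph{regular minimizer}, if
\begin{equation}\label{eq:kkt}
u_i\in\partial\ell((\B\xh)_i)\ \text{ for all }i,\qquad \tfrac1m\B^T\ub+r\xh=0,\qquad \xh\ne0,\quad \ub\neq0 .
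\end{equation}
For finite $\ell$, every nonzero minimizer is regular unless $r=0$ and all its margins $(\B\xh)_i$ minimize $\ell$. This exception is unavoidable, since for $\ell\equiv0$ every vector is a minimizer.

\medskip\noindent\textbf{Performance measure.}
We use $\corr(\xh)=\xh^T\x_0/\|\xh\|_2$.

\subsection{Contributions and organization}
\noindent$\bullet$ \textbf{Uniform sharp asymptotics.} With probability $1-O(m^{-2})$, every regular minimizer of every problem \eqref{eq:erm} obeys the three equations up to a small error. The constants depend only on $\delta$. See Section \ref{sec:sharp}.

\smallskip\noindent$\bullet$ \textbf{Exact fundamental limits.} For every link, the largest correlation among all regular minimizers converges to an explicit value, and an explicit convex loss attains it. We treat both $r=0$ and optimally chosen $r$. See Section \ref{sec:opt}.

\smallskip\noindent$\bullet$ \textbf{Special cases.} We prove the conjectures of \cite{TPT20} on the convexity of their candidate loss for the Logistic and Probit models, and on the solvability of the equations for the hinge loss. We also show that their bound is not tight under label flips. See Section \ref{sec:cases}.

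\subsection{Related work}
\noindent\emph{(a) Sharp asymptotics.}
The equations appear for logistic regression in \cite{SC19} and for general losses in \cite{TPT20}. The ridge version is proved in \cite{TPT21} for twice differentiable losses. Koriyama and Bellec \cite{KB25} determined when the unregularized equations are solvable for strictly convex $C^1$ losses. Recent extensions cover multi-index models \cite{AMS25} and non-Gaussian features \cite{YLTL26}. These results fix the loss in advance. Uniformity over one tuning parameter is known for the Lasso \cite{MM21}. We know of no earlier result that is uniform over all convex losses.

\smallskip\noindent\emph{(b) Optimal losses.}
Fisher information bounds and candidate losses go back to \cite{BBEY13,AG16} for linear models. For binary models see \cite{TPT20,TPT21,AKLZ20}. Celentano and Montanari \cite{CM22} identified the cost of convexity for penalties. The idea of projecting a score onto monotone functions is due to Feng, Kao, Xu and Samworth \cite{FKXS24}, in fixed-dimensional linear regression. Section \ref{sec:opt} builds on that idea.

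\smallskip\noindent\emph{(c) Techniques.}
We use Gordon's inequality \cite{Gor88,TOH15}, but not its convex converse. One of our two random matrix estimates, \eqref{eq:B3}, is a quantitative form of the Wasserstein outer bound of Montanari and Zhou \cite{MZ22}. Viewing the equations as relations in $L^2$ follows \cite{MRSY19,BK23,KB25}.

\section{Sharp performance guarantees}\label{sec:sharp}

\subsection{Definitions}
Let $G,S$ be independent standard normal variables and $Z=Sf(S)$. Then $\E Z^2=1$, and $Z$ has density $2\phi\pi\le1$, where
\[
\pi(z)=\tfrac12\big(\Pro(f(z)=1)+\Pro(f(-z)=-1)\big).
\]
The Moreau envelope is $\Mc_\ell(w;\lambda)=\min_t\{(w-t)^2/(2\lambda)+\ell(t)\}$. Its minimizer is $\prox_\ell(w;\lambda)$, and its derivative in $w$ is $\Mc'_\ell(w;\lambda)$. The system of \cite{TPT20,TPT21}, in unknowns $\mu\in\R$ and $\alpha,\lambda>0$, is
\begin{equation}\label{eq:sys}
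\E[ZD]=-r\mu,\qquad \|D\|=\frac{\alpha}{\lambda\sqrt\delta},\qquad \E[GD]=\frac{\alpha}{\lambda\delta}-r\alpha,
\qquad\text{where } D=\Mc'_\ell(\mu Z+\alpha G;\lambda).
\end{equation}

\subsection{Uniform prediction}

\begin{thm}[Uniform sharp asymptotics]\label{thm:main}
For each $\delta>0$ there are $C,\eta_0>0$, depending only on $\delta$, with the following property. Let $m\geq2$ and suppose that
\[
\eta:=\big(m^{-1/4}\log m+|m/n-\delta|\big)^{1/2}\le\eta_0 .
\]
Then, with probability at least $1-Cm^{-2}$, the following hold simultaneously for all losses $\ell$, all $r\ge0$ and all regular pairs $(\xh,\ub)$ for $(\ell,r)$.

\emph{(a)} Put $\mu=\xh^T\x_0$, $\alpha=\|\xh-\mu\x_0\|_2$ and $\lambda=\alpha/(\sqrt\delta\|\ub\|_m)$. Then $\alpha\ge\|\xh\|_2/C$, and each equation in \eqref{eq:sys} holds up to an error of at most $C\eta\,\alpha/\lambda$.

\emph{(b)} We have $|\corr(\xh)-\rho(\ell,r)|\le C\eta$, where $\rho$ is a non-random function determined by $f,\delta,\eta$. Whenever \eqref{eq:sys} has a solution $(\mu_*,\alpha_*,\lambda_*)$,
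\[
\rho(\ell,r)=\frac{\mu_*}{\sqrt{\mu_*^2+\alpha_*^2}} .
\]
\end{thm}

The proof is in Appendices \ref{app:A} and \ref{app:B}. For a fixed loss we also obtain existence of minimizers and convergence of their norms; see Appendix \ref{app:C}.

\begin{thm}[Fixed loss]\label{thm:fixed}
Suppose that \eqref{eq:sys} has a solution $(\mu_*,\alpha_*,\lambda_*)$. If $r=0$, assume that $\delta>1$, that $\ell$ is not constant on its domain, and that $\ell$ is not a positively homogeneous function plus a constant. Then the solution is unique. Almost surely, \eqref{eq:erm} has minimizers for all large $n$, all of them are regular, and any choice of them satisfies
\[
\xh^T\x_0\to\mu_*,\qquad \|\xh-\mu_*\x_0\|_2\to\alpha_* .
\]
\end{thm}

\begin{remark}[Scope]
Neither theorem assumes bounded minimizers, uniqueness of the solution, or $\mu_*\ne0$, all of which are hypotheses of \cite[Theorem 2.1]{TPT20}. In Theorem \ref{thm:main} the loss may depend on the sample and on $\x_0$. Separable data are included. For instance, the max-margin classifier corresponds to $r=1$ and the convex indicator of $[1,\infty)$.
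\end{remark}

\begin{remark}[Why the loss does not matter]
Gordon's inequality gives one constraint on the margins $\B\xh$ and another on the multipliers $\ub$. Neither involves $\ell$. Each compares a sorted vector with a Gaussian variable. Convexity of $\ell$ means that the margins and the multipliers are sorted in the \emph{same} order, so both constraints involve the same Gaussian variable. Together they force near-equality in the Cauchy--Schwarz inequality, and the equality case is \eqref{eq:sys}.
\end{remark}

\section{On optimal performance}\label{sec:opt}

\subsection{Fundamental limitations}
Let $\Xc_0$ be the random set of regular minimizers of all losses with $r=0$. Let $\Xc_1$ be the same set with all $r\ge0$ allowed. Put $\nu=\E Z$, and for $\sigma>0$ put
\[
W_\sigma=Z+\sigma G,\qquad e_\sigma(w)=\E[Z\mid W_\sigma=w].
\]
Differentiation gives $e_\sigma'(w)=\operatorname{Var}(Z\mid W_\sigma=w)/\sigma^2>0$. Let $\Pi_\sigma$ be the $L^2$ projection onto the closed convex cone of nondecreasing functions of $W_\sigma$. Define
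\begin{equation}\label{eq:kappa}
F_\sigma(c)=\|\Pi_\sigma(G-cZ)\|^2,\qquad \kappa_0(\sigma)=\inf_{c\ge0}F_\sigma(c),\qquad \kappa_1(\sigma)=\inf_{c\ge\sigma}F_\sigma(c).
\end{equation}

\begin{thm}[Best achievable performance]\label{thm:best}
Let $j\in\{0,1\}$, and assume $\delta>1$ if $j=0$.

\emph{(a)} If $\nu\ne0$, then $\kappa_0$ and $\kappa_1$ are continuous and strictly increasing, with ranges $(0,1)$ and $(0,\infty)$. Hence $\kappa_j(\sigma)=1/\delta$ has a unique root $\sigma_j$.

\emph{(b)} Put $\rho_j=(1+\sigma_j^2)^{-1/2}$ if $\nu\neq0$, and $\rho_j=0$ if $\nu=0$. Then, almost surely,
\[
\lim_{n\to\infty}\ \sup_{\x\in\Xc_j}|\corr(\x)|=\rho_j .
\]
\end{thm}

We first show that the projection always comes from a convex loss.

\begin{lem}\label{lem:proj}
Let $\nu\ne0$ and $\sigma>0$.

\emph{(i)} For $c\ge0$ we have $\Pi_\sigma(G-cZ)=\psi(W_\sigma)$, where $\psi$ is nondecreasing and $P(w)=w-\sigma\psi(w)$ is strictly increasing. In particular $\psi$ is $\sigma^{-1}$-Lipschitz.

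\emph{(ii)} The infimum $\kappa_j(\sigma)$ is positive and attained. At a minimizer $c$, put $r=-\sigma\E[Z\psi(W_\sigma)]$. Then $r\ge0$ and $(c-\sigma)r=0$. If $j=0$, then $r=0$. If $r=0$, then $\E[G\psi(W_\sigma)]=\kappa_j(\sigma)<1$.

\emph{(iii)} At this minimizer, let $\ell$ be a loss with $\prox_\ell(\cdot\,;1)=P$. Then $(1,\sigma,1)$ solves \eqref{eq:sys} for $(\ell,r)$ and $\delta=1/\kappa_j(\sigma)$.
\end{lem}

\begin{proof}
We omit the argument $W_\sigma$. The projection satisfies
\begin{equation}\label{eq:proj}
\E[(G-cZ-\psi)\chi]\le0\quad\text{for all nondecreasing }\chi\in L^2,
\end{equation}
with equality for $\chi=\psi$ and for constants.

(i) Let $h(w)=\E[G-cZ\mid W_\sigma=w]=(w-(1+c\sigma)e_\sigma(w))/\sigma$, and $N(w)=\E[(h-\psi)\mathbf 1\{W_\sigma>w\}]$. By \eqref{eq:proj}, $N\le0$. The functions $\psi\vee k$ and $\psi\wedge k$ sum to $\psi+k$, so both give equality in \eqref{eq:proj}. So does every two-sided truncation $\chi$ of $\psi$, which means that $\int N\,d\chi=0$. Thus the continuous function $N$ vanishes on the support of $d\psi$.

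A point $w$ of this support therefore maximizes $N$. As $W_\sigma$ has a positive continuous density, the one-sided derivatives of $N$ give $\psi(w+)\le h(w)\le\psi(w-)$. So $\psi$ is continuous, and equals $h$ on the support of $d\psi$. If $\psi(a)<\psi(b)$, choose points $a\le a'<b'\le b$ of the support with $\psi(a')=\psi(a)$ and $\psi(b')=\psi(b)$. Then
\[
\sigma(\psi(b)-\psi(a))=\sigma(h(b')-h(a'))<b-a .
\]

(ii) Taking $\chi=\pm1$ and $\chi=W_\sigma-1/\nu$ in \eqref{eq:proj} and using Cauchy--Schwarz gives
\begin{equation}\label{eq:lower}
F_\sigma(c)\ge c^2\nu^2,\qquad F_\sigma(c)\ge\frac{\sigma^2}{\sigma^2+\nu^{-2}-1}.
\end{equation}
The function $F_\sigma$ is a squared distance to the polar cone. It is therefore convex and differentiable, with $F_\sigma'(c)=-2\E[Z\psi]=2r/\sigma$. Hence a minimizer exists, $r\ge0$ there, and $r=0$ unless $c=j\sigma$. If $c=0$, then $\E\psi=0$ and $\E[Z\psi]=\operatorname{Cov}(e_\sigma,\psi)\ge0$, so again $r=0$. When $r=0$ we have $\|\psi\|^2=\E[G\psi]<\|\psi\|$, since $G$ is not a function of $W_\sigma$.

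(iii) Here $D=\sigma\psi$. So $\E[ZD]=-r$, $\|D\|=\sigma/\sqrt\delta$, and $\E[GD]=\sigma/\delta-cr=\sigma/\delta-\sigma r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:best}]
\emph{Continuity and range.} For $c\ge0$, $F_\sigma(c)$ is the maximum of $2\E[(G-cZ)\chi(W_\sigma)]-\|\chi(W_\sigma)\|^2$ over nondecreasing $\chi$. The maximizer is $\sigma^{-1}$-Lipschitz and has norm at most $1+c$. Using it as a competitor at nearby $(\sigma,c)$ shows that $F$ is jointly continuous. By \eqref{eq:lower} and $\kappa_j(\sigma)\le1+\sigma^2$, the minimizing $c$ is locally bounded. So $\kappa_j$ is continuous.

As $\sigma\to\infty$, \eqref{eq:lower} and $\kappa_0<1$ give $\kappa_0\to1$ and $\kappa_1\to\infty$. Suppose that $\kappa_j(\sigma)$ had a positive limit $1/\delta'$ along a sequence $\sigma\to0$. Then Lemma \ref{lem:proj}(iii) would give $\eps$-solutions for $\delta'$ (Appendix \ref{app:A}) with $\eps\to0$ and $\alpha\to0$. This contradicts Lemma \ref{lem:struct}(i).

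\emph{Monotonicity.} Let $\sigma<\tilde\sigma$, with optimal $(c,\psi,r,P)$ and $(\tilde c,\tilde\psi,\tilde r,\tilde P)$. Write $W=W_\sigma$, $\tilde W=W_{\tilde\sigma}$ and $\beta=1+\tilde c\tilde\sigma$. Note that
\[
\tilde P(\tilde W)-\beta Z=\tilde\sigma\big(G-\tilde cZ-\tilde\psi(\tilde W)\big).
\]
Choose a nondecreasing $\chi$ such that $\chi(\tilde W)$ has the law of $\psi(W)$. Then
\[
\E[\psi(W)\tilde P(\tilde W)]\le\E[\chi(\tilde W)\tilde P(\tilde W)]\le\beta\,\E[\chi(\tilde W)Z]\le\beta\,\E[\psi(W)Z].
\]
The first step is the rearrangement inequality, and the second is \eqref{eq:proj}. For the third, realize $\tilde W$ as $W$ plus independent Gaussian noise. Then $\E[\chi(\tilde W)Z]=\E[\chi(\tilde W)e_\sigma(W)]\le\E[\psi(W)e_\sigma(W)]$, again by rearrangement. It follows that
\[
\kappa_j(\sigma)+(\tilde c-c)\frac r\sigma=\E[(G-\tilde cZ)\psi(W)]\le\E[\psi(W)\tilde\psi(\tilde W)]\le\sqrt{\kappa_j(\sigma)\kappa_j(\tilde\sigma)} .
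\]
Either $r=0$, or $j=1$ and $c=\sigma<\tilde c$. So $\kappa_j(\sigma)\le\kappa_j(\tilde\sigma)$. Equality would force $r=0$ and $\psi(W)=\tilde\psi(\tilde W)$. In that case $\E[G\psi(W)]>0$, and Lemma \ref{lem:rigid} gives $1/\sigma=1/\tilde\sigma$, a contradiction.

\emph{Upper bound in (b).} By Borel--Cantelli, the event of Lemma \ref{lem:event} holds for all large $n$. Suppose that $|\corr(\x)|\to\mu>0$ along a subsequence of points of $\Xc_j$. Replacing $\ell(t)$ by $\ell(-t)$, we may assume that the correlations are positive. Lemmas \ref{lem:embed} and \ref{lem:struct} give a limiting $0$-solution $(T,U,\mu,\alpha,\rb)$, with $\rb=0$ if $j=0$. Here $U$ is a nondecreasing function of $W_\sigma$ for $\sigma=\alpha/\mu$, and $\|U\|=1$. For every $c\ge j\sigma$,
\[
\sqrt{F_\sigma(c)}\ge\E[(G-cZ)U]\ge\delta^{-1/2}+\rb\mu(c-\sigma)\ge\delta^{-1/2}.
\]
If $\nu\ne0$, this gives $\sigma\ge\sigma_j$, that is, $\mu\le\rho_j$. If $\nu=0$, then $\operatorname{Cov}(e_\sigma(W_\sigma),U)=-\rb\mu\le0$. This forces $U$ to be constant and $\rb=0$, which contradicts $\E[GU]\geq\delta^{-1/2}-\rb\alpha$.

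The matching lower bound is Theorem \ref{thm:loss} below.
\end{proof}

\subsection{On the optimal loss function}

\begin{thm}[Optimal loss function]\label{thm:loss}
In the setting of Theorem \ref{thm:best}, let $\nu\ne0$. Take $P$ and $r_j=r$ from Lemma \ref{lem:proj} at $\sigma=\sigma_j$. Let $\ell_j$ be a loss with $\prox_{\ell_j}(\cdot\,;1)=P$, so that
\[
\ell_j'(t)=P^{-1}(t)-t\qquad\text{on the open interval }P(\R).
\]
Almost surely, \eqref{eq:erm} with $(\ell_j,r_j)$ has minimizers for all large $n$, they lie in $\Xc_j$, and their correlation tends to $\rho_j$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:proj}(iii), it suffices to check the hypotheses of Theorem \ref{thm:fixed} when $r_j=0$. In that case $\delta>1$ and $\psi$ is not constant, by Lemma \ref{lem:proj}(ii). Each of the two excluded types of loss is either affine on $\R$ or has a proximal map that is constant on an interval. Neither is possible here.
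\end{proof}

So a loss chosen from the data cannot beat the best fixed loss. On the other hand, the data suffice to select an optimal loss when the link is unknown.

\begin{cor}[Selection without the link]
Let $\delta>1$. On the event of Theorem \ref{thm:main}, every $\x\in\Xc_0$ satisfies
\[
\Big|\corr(\x)^2-1+\delta\Big(1-\frac{\|\B\x\|_m^2}{\|\x\|_2^2}\Big)\Big|\le C\eta .
\]
Hence, almost surely, any $\x$ that maximizes $\|\B\x\|_m/\|\x\|_2$ over $\Xc_0$ to within $o(1)$ has $|\corr(\x)|\to\rho_0$.
\end{cor}

\begin{proof}
In Lemma \ref{lem:embed} we have $\|T\|=\|\B\x\|_m/\|\x\|_2$ and $\E[TU]=0$. Lemma \ref{lem:struct}(ii) gives $\|T\|^2+\alpha^2/\delta=1+O(\eta)$, where $\alpha^2=1-\corr(\x)^2$. Now apply Theorem \ref{thm:best}.
\end{proof}

For a fixed loss, Bellec \cite{Bel22} gave observable estimates of the correlation. We make no claim that the maximization above is efficient.

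We now compare with \cite[Theorems 3.1 and 3.2]{TPT20}. Their lower bound $\sigma_{\rm opt}$ on $\alpha/\mu$ is the smallest root of $\kappa(\sigma)=1/\delta$. The function $\kappa$ is continuous, vanishes at $0$, and is defined through the Fisher information $\mathcal I(W_\sigma)$. Put $M=1-\|e_\sigma(W_\sigma)\|^2$. The score of $W_\sigma$ is $(e_\sigma(w)-w)/\sigma^2$, so $\sigma^2\mathcal I(W_\sigma)=1-M/\sigma^2$. Their definition then becomes
\begin{equation}\label{eq:old}
\kappa(\sigma)=\frac{\sigma^2\mathcal I(W_\sigma)-M}{1-M}=\|h_\sigma(W_\sigma)\|^2,\qquad h_\sigma(w)=\frac1\sigma\Big(w-\frac{e_\sigma(w)}{1-M}\Big).
\end{equation}
Their candidate $\ell_{\rm opt}$ is obtained by inverting the relation $\Mc'_{\ell}(\cdot\,;1)=\sigma h_\sigma$ at $\sigma=\sigma_{\rm opt}$.

\begin{propo}\label{prop:tight}
Let $\nu\ne0$. Then $\kappa_0(\sigma)\le\kappa(\sigma)$, with equality if and only if $h_\sigma$ is nondecreasing. For $\delta>1$, we have $\sigma_0=\sigma_{\rm opt}$ if and only if $h_{\sigma_{\rm opt}}$ is nondecreasing, and then $\ell_{\rm opt}=\ell_0$ up to a constant.
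\end{propo}

\begin{proof}
We have $h_\sigma(W_\sigma)=\E[G-c^\circ Z\mid W_\sigma]$ for $c^\circ=M/(\sigma(1-M))\ge0$, and $\E[Zh_\sigma]=0$. The optimal $\psi$ for $j=0$ has $\E[Z\psi]=0$. Hence $\kappa_0=\E[G\psi]=\E[h_\sigma\psi]\le\sqrt{\kappa\kappa_0}$, and $\kappa_0=\kappa$ forces $\psi=h_\sigma$. Conversely, if $h_\sigma$ is nondecreasing, then it equals $\Pi_\sigma(G-c^\circ Z)$ and $F_\sigma'(c^\circ)=0$. The last claim follows from Theorem \ref{thm:best}(a).
\end{proof}

\section{Special cases}\label{sec:cases}

\subsection{Logistic and Probit models}

\begin{cor}
Let $\nu\ne0$ and let $\pi$ be log-concave. This covers the Logistic and Probit models at every positive signal strength, and the Signed model. Then $\kappa=\kappa_0$. For every $\delta>1$, the equation $\kappa(\sigma)=1/\delta$ has one root, and $\ell_{\rm opt}$ is convex and optimal.
\end{cor}

\begin{proof}
The law of $Z$ given $W_\sigma$ is $(1+\sigma^{-2})$-strongly log-concave. By the Brascamp--Lieb inequality \cite{BL76}, its variance is at most $\sigma^2/(1+\sigma^2)$. So $e_\sigma'\le1/(1+\sigma^2)$. Also $1=\E[W_\sigma e_\sigma(W_\sigma)]^2\le(1+\sigma^2)(1-M)$. Thus $h_\sigma'\ge0$, and Proposition \ref{prop:tight} applies.
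\end{proof}

The convexity claim was proved in \cite{TPT20} for the Signed model and conjectured for the other two.

\subsection{Noisy Signed model}

\begin{cor}
Let the labels be signs, flipped independently with probability $p\in(0,1/2)$. For all $\delta>1$,
\[
\frac{2p}{9\delta}\le\sigma_1^2\le\sigma_0^2\le\frac{\nu^{-2}-1}{\delta-1}.
\]
In contrast, $\sigma_{\rm opt}^2=O(\delta^{-2})$ as $\delta\to\infty$. In particular $\sigma_0/\sigma_{\rm opt}\to\infty$.
\end{cor}

\begin{proof}
The last two inequalities follow from $\kappa_1\ge\kappa_0$ and \eqref{eq:lower}. Put $s=\sqrt{1+\sigma^2}$. The density of $W_\sigma$ lies between $2p$ and $2$ times that of $sG$. For nondecreasing Lipschitz $\psi$, Stein's identity gives
\[
\E[G\psi(W_\sigma)]=\sigma\E\psi'(W_\sigma)\le2\sigma\E\psi'(sG)\le2\sigma\|\psi(sG)\|\le\sigma\sqrt{2/p}\,\|\psi(W_\sigma)\|.
\]
So $\kappa_1(\sigma)\le F_\sigma(\sigma)\le\sigma^2(1+\sqrt{2/p})^2\le9\sigma^2/(2p)$, which is the first inequality.

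Now fix a smooth, compactly supported $\chi\ge0$ with $\chi\not\equiv0$. By Cauchy--Schwarz,
\[
\sigma^2\mathcal I(W_\sigma)\ge\frac{(\E\chi'(W_\sigma/\sigma))^2}{\E\chi(W_\sigma/\sigma)^2}.
\]
As $\sigma\to0$, the density of $W_\sigma/\sigma$, divided by $\sigma$, converges boundedly to $2\phi(0)(p+(1-2p)\Phi)$. Since $\int\chi'\Phi=-\int\chi\phi\ne0$, the right side is at least $c_0\sigma$ for small $\sigma$. As $M\le\sigma^2$, \eqref{eq:old} gives $\kappa(\sigma)\ge c_0\sigma/2$ for small $\sigma$. Hence $\sigma_{\rm opt}=O(1/\delta)$.
\end{proof}

\subsection{Hinge loss and least absolute deviations}
Let $\delta_f^\star=\big(\inf_c\E(G+cZ)_-^2\big)^{-1}$ be the separability threshold of \cite{CS20}.

\begin{propo}\label{prop:hinge}
Let $r=0$, and let $\ell$ be finite and differentiable at $0$, with $\ell'(0)<0$.

\emph{(i)} If $\ell$ is nonincreasing and bounded below, then \eqref{eq:sys} is solvable if and only if $\delta>\delta_f^\star$.

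\emph{(ii)} If $\ell$ has a unique minimizer, then \eqref{eq:sys} is solvable for all $\delta>1$.

\noindent In these ranges the conclusions of Theorem \ref{thm:fixed} hold.
\end{propo}

Part (i) was conjectured in \cite[Remark 3]{TPT20} for the logistic and hinge losses. The strictly convex $C^1$ case, which excludes the hinge, is due to \cite{KB25}. The proof is in Appendix \ref{app:D}.

\section{Conclusion}
For Gaussian features, one event controls all convex margin losses and ridge parameters, and the best correlation among them is determined for every link. The error in Theorem \ref{thm:main} is of order $m^{-1/8}\sqrt{\log m}$ when $\delta=m/n$. We do not expect this rate to be optimal. The optimal uniform rate and the extension to non-Gaussian features remain open.

\appendix
\section{Properties of approximate solutions}\label{app:A}

\subsection{Definitions}
We use the following standard facts \cite[Chapter 12]{RW}.
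\begin{itemize}
\item The graph of $\partial\ell$ is closed and \emph{monotone}: $(t-t')(u-u')\ge0$ for any two of its points. Every monotone subset of $\R^2$ lies in such a graph.
\item The relations $u\in\partial\ell(t)$, $u=\Mc'_\ell(t+\lambda u;\lambda)$ and $t=\prox_\ell(t+\lambda u;\lambda)$ are equivalent. The function $\Mc'_\ell(\cdot\,;\lambda)$ is nondecreasing and $\lambda^{-1}$-Lipschitz.
\item Every nondecreasing $1$-Lipschitz function equals $\prox_\ell(\cdot\,;1)$ for some loss.
\end{itemize}

Put $\theta=\delta^{-1/2}$. We realize $Z=q(\omega_1)$ and $G=\Phi^{-1}(\omega_2)$ on $\Omega=(0,1)^2$, where $q$ is the quantile function of $Z$. An \emph{$\eps$-solution} is a tuple $(T,U,\mu,\alpha,\rb)$ with the following properties. The pair $T,U\in L^2(\Omega)$ takes values in a monotone set. We have $\|U\|=1$, $\mu^2+\alpha^2=1$ and $\alpha,\rb\ge0$. Finally,
\begin{equation}\label{eq:eps}
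\E[TU]=-\rb,\quad |\E[ZU]+\rb\mu|\le\eps,\quad \E[GU]\ge\theta-\rb\alpha-\eps,\quad \|\mu Z+\alpha G-T\|\le\theta\alpha+\eps .
\end{equation}
It \emph{belongs to $(\ell,r)$ with scales $a,b>0$} if $bU\in\partial\ell(aT)$ almost surely and $\rb=ra/b$.

A solution $(\mu_*,\alpha_*,\lambda_*)$ of \eqref{eq:sys} gives a $0$-solution belonging to $(\ell,r)$. Take $a=(\mu_*^2+\alpha_*^2)^{1/2}$, $b=\|D\|$, $(\mu,\alpha)=(\mu_*,\alpha_*)/a$, $U=D/b$ and $T=\mu Z+\alpha G-\theta\alpha U$. Then \eqref{eq:eps} follows by substitution.

\subsection{A monotone function determines its direction}

\begin{lem}\label{lem:rigid}
Let $L\ge1$ and $|\tau|,|\tau'|\le L$. Let $\psi$ be nondecreasing and $L$-Lipschitz, with $\E[G\psi(\tau Z+G)]\ge1/L$. Then, for every measurable $\chi$,
\[
|\tau-\tau'|\le C_L\|\psi(\tau Z+G)-\chi(\tau'Z+G)\| ,
\]
where $C_L$ depends only on $L$.
\end{lem}

\begin{proof}
By Stein's identity, $\E\psi'(\tau Z+G)\ge1/L$. The variable $\tau Z+G$ has density at most $1$ and second moment at most $1+L^2$. So $\int_{-K}^K\psi'\ge1/(2L)$ for some $K=K(L)$. Hence $\Psi(y)=\E\psi(y+G)$ has $\Psi'\ge c_L>0$ on $[-15L,15L]$.

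Let $d(z,g)=\psi(\tau z+g)-\chi(\tau'z+g)$. The terms involving $\chi$ cancel in the identity
\[
\E\big[d(z,G)-d(z',G+\tau'(z-z'))\big]=\Psi(\tau z)-\Psi\big(\tau z+(\tau'-\tau)(z-z')\big).
\]
Suppose that $|z|,|z'|\le3$ and $|z-z'|\ge1/4$. The right side has absolute value at least $c_L|\tau-\tau'|/4$. By a Gaussian change of measure and Cauchy--Schwarz, the left side has absolute value at most $\|d(z,G)\|+e^{18L^2}\|d(z',G)\|$. Two independent copies of $Z$ satisfy these restrictions with probability at least $1-\frac29-\frac12>0$. Averaging over them proves the lemma.
\end{proof}

\subsection{Structure and comparison}

\begin{lem}\label{lem:struct}
There are $\eps_0,c_0,C>0$, depending only on $\delta$, such that every $\eps$-solution with $0\le\eps\le\eps_0$ has the following properties.

\emph{(i)} $\alpha\ge c_0$ and $\rb\le\|T\|\le C$.

\emph{(ii)} $\|\mu Z+\alpha G-T-\theta\alpha U\|\le C\sqrt\eps$ and $|\E[GU]-\theta+\rb\alpha|\le C\eps$.

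\emph{(iii)} With $\tau=\mu/\alpha$, some nondecreasing $\theta^{-1}$-Lipschitz $\psi$ satisfies $\|U-\psi(\tau Z+G)\|\le C\sqrt\eps$.

\emph{(iv)} For a second $\eps$-solution, marked by primes,
\[
|\mu-\mu'|+|\alpha-\alpha'|+|\rb-\rb'|\le C(\|U-U'\|+\sqrt\eps).
\]

\emph{(v)} If moreover $\rb=ra/b$ and $\rb'=ra'/b'$ for some $r\ge0$ and $a,b,a',b'>0$, then
\[
\E[(aT-a'T')(bU-b'U')]\le-(ab'+a'b)\big(c_0\|U-U'\|^2-C\eps\big).
\]

Also, for a fixed link, any sequence of $\eps_k$-solutions with $\eps_k\to0$ has a subsequence converging in $L^2\times L^2\times\R^3$ to a $0$-solution.
\end{lem}

\begin{proof}
(i) The bounds on $\rb$ and $\|T\|$ are immediate from \eqref{eq:eps}. Suppose that there are $\eps_k$-solutions, possibly for different links, with $\eps_k\to0$ and $\alpha_k\to0$. Then $\liminf\E[GU_k]\ge\theta$ and $\|T_k-\mu_kZ_k\|\to0$. Along a subsequence, $\mu_k\to\pm1$ and $(Z_k,G,U_k)$ converges in law to some $(Z_\infty,G,U_\infty)$. Here $Z_\infty$ has density at most $1$ and is independent of $G$.

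The support of $(\pm Z_\infty,U_\infty)$ is monotone, so only countably many of its vertical sections contain two points. Thus $U_\infty$ is a function of $Z_\infty$, and $\E[GU_\infty]=0$. But $GU_k$ is bounded in $L^{3/2}$, so $\E[GU_k]\to0$. This is a contradiction.

(ii) Put $R=\mu Z+\alpha G-T$ and $k=\theta\alpha$, so that $\|R\|\le k+\eps$. For any second $\eps$-solution, \eqref{eq:eps} gives
\begin{equation}\label{eq:key}
\E[TU']+\rb'(\mu\mu'+\alpha\alpha')\ \ge\ k-\E[RU']-2\eps\ \ge\ \frac{\|R-kU'\|^2}{2k}-C\eps .
\end{equation}
When the two solutions coincide, the left side is zero. This gives $\|R-kU\|^2\le C\eps$. Also
\[
\alpha\E[GU]=\E[RU]-\rb-\mu\E[ZU]\le\alpha(\theta-\rb\alpha)+2\eps ,
\]
which together with \eqref{eq:eps} gives the second claim.

(iii) Choose a loss with $U\in\partial\ell(T)$. Then $U=\Mc_\ell'(T+kU;k)$. Take $\psi(y)=\Mc'_\ell(\alpha y;k)$ and use (ii).

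(iv) The vector $\rb(\mu,\alpha)$ is within $C\eps$ of $(-\E[ZU],\,\theta-\E[GU])$. So it is within $C(\|U-U'\|+\eps)$ of $\rb'(\mu',\alpha')$. This bounds $|\rb-\rb'|$, and it proves the whole claim if $\rb\ge\theta/2$. If $\rb<\theta/2$, then $\E[G\psi(\tau Z+G)]\ge\theta/4$ for small $\eps_0$. Lemma \ref{lem:rigid} and (iii) then bound $|\tau-\tau'|$. This suffices because $(\mu,\alpha)=(\tau,1)/\sqrt{1+\tau^2}$.

(v) Put $\gamma=\mu\mu'+\alpha\alpha'\le1$. By \eqref{eq:key} and (ii),
\[
\E[TU']\ge-\rb'\gamma+c_0\|U-U'\|^2-C\eps ,
\]
and the same holds with the roles exchanged. Expand the product in (v). The terms involving $r$ add up to $-r(a^2+a'^2-2aa'\gamma)\le0$, and the claim follows.

For the last statement, apply the Arzel\`a--Ascoli theorem to the functions in (iii), whose values at $0$ are bounded. Along a subsequence the scalars converge, and $U_k\to\psi(y)$ in $L^2$ with $y=\tau Z+G$. By (ii), $T_k\to\alpha(y-\theta\psi(y))$. Both limits are nondecreasing in $y$, and \eqref{eq:eps} passes to the limit.
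\end{proof}

Suppose that an $\eps$-solution belongs to $(\ell,r)$ with scales $a,b$, and put $\lambda=\theta\alpha a/b$. Then $bU=\Mc'_\ell(aT+\lambda bU;\lambda)$, so (i) and (ii) give
\begin{equation}\label{eq:back}
\|\Mc'_\ell(a\mu Z+a\alpha G;\lambda)-bU\|\le Cb\sqrt\eps .
\end{equation}
By \eqref{eq:eps} and (ii), the triple $(a\mu,a\alpha,\lambda)$ therefore satisfies \eqref{eq:sys} with errors at most $Cb\sqrt\eps$. For $\eps=0$ it is an exact solution.

\section{Proof of Theorem \ref{thm:main}}\label{app:B}

\subsection{Technical tool: Gordon's inequality}
Let $\Hb,\g,\h$ have independent standard normal entries. Let $\mathcal S,\mathcal T$ be compact and let $Q$ be continuous. For every real $s$ (see \cite{Gor88,TOH15,MM21}),
\begin{multline}\label{eq:gordon}
\Pro\Big(\min_{(\w,\vb)\in\mathcal S}\max_{\pb\in\mathcal T}\ \pb^T\Hb\w+Q(\w,\vb,\pb)<s\Big)\\
\le2\,\Pro\Big(\min_{(\w,\vb)\in\mathcal S}\max_{\pb\in\mathcal T}\ \|\w\|_2\,\g^T\pb+\|\pb\|_2\,\h^T\w+Q(\w,\vb,\pb)\le s\Big).
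\end{multline}
We call the min-max on the right the auxiliary value.

\subsection{An event that does not involve the loss}
Rotate so that $\x_0$ is the first basis vector. Then $\B=[\z,\Hb]$, where the $z_i$ are independent copies of $Z$, and $\Hb\in\R^{m\times(n-1)}$ is standard Gaussian and independent of $\z$.

Order the indices by $z_i$. Split them into $\lfloor\sqrt m\rfloor$ consecutive blocks whose sizes $N_k$ differ by at most one. Cut $\Omega$ along $\omega_1$ into consecutive strips of widths $N_k/m$. Cut strip $k$ along $\omega_2$ into $N_k$ equal cells, each of area $1/m$.

An \emph{arrangement} matches the indices of each block with the cells of its strip. It turns $\vb\in\R^m$ into a step function $\vb^\sharp$, and is a linear isometry from $\|\cdot\|_m$ to $L^2(\Omega)$. Write $\vb^\uparrow$ for the step function obtained when the arrangement makes $\vb$ nondecreasing in $\omega_2$. The rearrangement inequality gives
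\begin{equation}\label{eq:rearr}
\langle\vb,\vb'\rangle_m\le\E[\vb^\uparrow\vb'^\uparrow],\qquad \|\vb^\uparrow-\vb'^\uparrow\|\le\|\vb-\vb'\|_m .
\end{equation}
Let $\bar\z$ replace each $z_i$ by the smallest value in its block. Put $\eps=\eta^2$.

\begin{lem}\label{lem:event}
With probability at least $1-Cm^{-2}$,
\begin{align}
\|\z^\sharp-Z\|+\|\bar\z^\sharp-Z\|&\le C\eps&&\text{for all arrangements},\label{eq:B1}\\
\E[G\ub^\uparrow]+\|\Hb^T\ub\|_2/m&\ge\theta-C\eps&&\text{for all }\|\ub\|_m=1,\label{eq:B2}\\
\|(\Hb\w)^\uparrow-G\|&\le\theta+C\eps&&\text{for all }\|\w\|_2=1.\label{eq:B3}
\end{align}
\end{lem}

\begin{proof}
Put $K=\sqrt{6\log m}$. With probability at least $1-4m^{-2}$, all $|z_i|\le K$ and the empirical distribution function of $\z$ is uniformly within $\sqrt{\log m/m}$ of that of $Z$. The second claim is the Dvoretzky--Kiefer--Wolfowitz inequality.

Let $q_K$ be $q$ clipped to $[-K,K]$, extended by $-K$ to the left of $(0,1)$ and by $K$ to the right. Put $s=\sqrt{\log m/m}+\max_kN_k/m$. On the event above, $\z^\sharp$, $\bar\z^\sharp$ and $q_K(\omega_1)$ all lie between $q_K(\omega_1-s)$ and $q_K(\omega_1+s)$. Moreover
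\[
\int_0^1\big(q_K(\omega+s)-q_K(\omega-s)\big)^2d\omega\le8K^2s\le C\eps^2,\qquad \|q_K(\omega_1)-Z\|^2\le Cm^{-3}.
\]
This proves \eqref{eq:B1}.

Now condition on $\z$. For standard Gaussian $\g\in\R^m$ and $\h\in\R^{n-1}$, let $\Delta(\g)=\|\g^\uparrow-G\|$. Then $\Delta(\g)^2$ is a weighted average, over the blocks, of the squared $W_2$ distance between an empirical Gaussian law and $\mathcal N(0,1)$. For $N$ points this squared distance has mean $O(\log\log N/N)$ \cite[Corollary 6.14]{BL19}. So $\E\Delta(\g)\le C\eps$. By \eqref{eq:rearr}, $\Delta$ is $m^{-1/2}$-Lipschitz. Gaussian concentration now gives a constant $C_1$ such that, with probability at least $1-Cm^{-2}$,
\begin{equation}\label{eq:aux}
\Delta(\pm\g)\le C_1\eps,\qquad \big|\|\h\|_2/\sqrt m-\theta\big|\le C_1\eps .
\end{equation}

For \eqref{eq:B2}, apply \eqref{eq:gordon} to
\[
\min_{\|\ub\|_m=1}\max_{\|\pb\|_2=1}\ \pb^T\Hb^T\ub/m+\E[G\ub^\uparrow].
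\]
The auxiliary value is $\|\h\|_2/\sqrt m+\min_{\ub}\{\langle\g,\ub\rangle_m+\E[G\ub^\uparrow]\}$. By \eqref{eq:rearr}, $\langle-\g,\ub\rangle_m\le\E[G\ub^\uparrow]+\Delta(-\g)$. So on \eqref{eq:aux} the auxiliary value is at least $\theta-2C_1\eps$.

For \eqref{eq:B3}, let $\mathcal V_L=\{\vb:\|\vb\|_m\le L,\ \|\vb^\uparrow-G\|\ge\theta+4C_1\eps\}$ for large $L$. Apply \eqref{eq:gordon} to
\[
\min_{\|\w\|_2=1,\ \vb\in\mathcal V_L}\ \max_{\|\pb\|_m=1}\ \langle\pb,\Hb\w-\vb\rangle_m .
\]
The auxiliary value is $\min_{\vb}\|\g-\vb\|_m-\|\h\|_2/\sqrt m$. On \eqref{eq:aux} it is at least $2C_1\eps$, by \eqref{eq:rearr}. So the probability that $\Hb\w\in\mathcal V_L$ for some unit $\w$ is at most $Cm^{-2}$, uniformly in $L$. Let $L\to\infty$.
\end{proof}

\subsection{Completing the proof}

\begin{lem}\label{lem:embed}
On the event of Lemma \ref{lem:event}, each regular pair $(\xh,\ub)$ for $(\ell,r)$ gives a $C\eps$-solution belonging to $(\ell,r)$, with
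\[
a=\|\xh\|_2,\quad b=\|\ub\|_m,\quad T=(\B\xh/a)^\uparrow,\quad U=(\ub/b)^\uparrow,\quad \mu=\corr(\xh).
\]
\end{lem}

\begin{proof}
Write $\xh/a=(\mu,\w)$, $\alpha=\|\w\|_2$, $\rb=ra/b$ and $\tb=\mu\z+\Hb\w$. Since $\partial\ell$ is monotone, \emph{one arrangement sorts both $\tb$ and $\ub$}. With this arrangement, \eqref{eq:kkt} gives $bU\in\partial\ell(aT)$ and
\[
\E[TU]=-\rb,\qquad \E[\z^\sharp U]=-\rb\mu,\qquad \|\Hb^T\ub\|_2/(mb)=\rb\alpha .
\]
The first three conditions in \eqref{eq:eps} follow from these, \eqref{eq:B1} and \eqref{eq:B2}.

The same arrangement sorts $\tb-\mu\bar\z$, because $\bar\z$ is constant on blocks. By \eqref{eq:rearr} and \eqref{eq:B1},
\[
\|T-\mu Z-(\Hb\w)^\uparrow\|\le\|(\tb-\mu\bar\z)^\uparrow-(\Hb\w)^\uparrow\|+C\eps\le\|\z-\bar\z\|_m+C\eps\le C\eps .
\]
Now \eqref{eq:B3} gives the fourth condition. This last step does not use $\ub$, so it is valid for every nonzero vector $\xh$.
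\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Lemma \ref{lem:embed}, Lemma \ref{lem:struct}(i) and \eqref{eq:back}.

For (b), choose for each $(\ell,r)$ a reference $C\eps$-solution belonging to it, and let $\rho(\ell,r)$ be its parameter $\mu$. Use the $0$-solution given by \eqref{eq:sys} when the system is solvable. If there is no $C\eps$-solution, put $\rho(\ell,r)=0$; there is then no regular pair on our event. These choices do not involve the sample.

Compare the reference with the solution from Lemma \ref{lem:embed}. Both belong to $(\ell,r)$, so the left side of Lemma \ref{lem:struct}(v) is nonnegative by monotonicity of $\partial\ell$. Hence $\|U-U'\|\le C\sqrt\eps$, whatever the four scales are. Lemma \ref{lem:struct}(iv) then gives $|\corr(\xh)-\rho(\ell,r)|\le C\eta$. The same argument with $\eps=0$ shows that all solutions of \eqref{eq:sys} give the same $\rho(\ell,r)$.
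\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}\label{app:C}
Constants may now depend on $\ell$, $r$ and $f$. Almost surely, for all large $n$, the event of Lemma \ref{lem:event} holds and $\B^T\mathbf 1\ne0$. If $m>n$, then almost surely $\B$ is also injective and $\mathbf 1$ is not in its range. Fix such a realization.

Let $(T_*,U_*)$, with scales $a_*,b_*$, come from the given solution. Since $\mu_*Z+\alpha_*G$ has full support, the support of $(a_*T_*,b_*U_*)$ is the whole graph $\Gamma$ of $\partial\ell$. If $r>0$, then $\E[T_*U_*]<0$, so $tu<0$ somewhere on $\Gamma$. If $r=0$, then $tu$ takes both signs on $\Gamma$. Otherwise $\E[T_*U_*]=0$ would force $tu\equiv0$, and $\ell$ would be constant on its domain. In both cases $(0,0)\notin\Gamma$, by monotonicity.

For $s\in[0,1]$, let $\ell^{(s)}$ be a loss with proximal map
\[
P_s(w)=(1-s)\prox_\ell(w;1)+sw/2 .
\]
The graph of its subdifferential is $\Gamma_s=\{(P_s(w),w-P_s(w)):w\in\R\}$. For small $s$, these graphs stay a fixed distance from $(0,0)$. For $s>0$, the loss $\ell^{(s)}$ is finite, differentiable and strongly convex.

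\medskip\noindent\textbf{Claim.} \emph{Along any subsequence of $n$, let $s_n\to0$ and take regular pairs for $(\ell^{(s_n)},r)$. Then their scales satisfy $(a_n,b_n)\to(a_*,b_*)$, and their correlations tend to $\mu_*/a_*$.}

\smallskip
Let $(T_n,U_n)$ come from Lemma \ref{lem:embed}. The sum $a_n+b_n$ is bounded below, since $\Gamma_{s_n}$ stays away from the origin. The point of $\Gamma_{s_n}$ with $w=a_*T_*+b_*U_*$ is within $Cs_n$ of $(a_*T_*,b_*U_*)$ in $L^2$. Monotonicity of $\Gamma_{s_n}$ therefore gives
\[
\E[(a_nT_n-a_*T_*)(b_nU_n-b_*U_*)]\ge-Cs_n(a_n+b_n).
\]
By Lemma \ref{lem:struct}(v), $U_n\to U_*$ in $L^2$. By parts (iv) and (ii) of that lemma, the correlations converge, $ra_n/b_n\to ra_*/b_*$, and $T_n\to T_*$.

It remains to identify the scales. Pass to a subsequence along which $(T_n,U_n)$ converges almost everywhere, $a_n/(a_n+a_*)\to\xi$ and $b_n/(b_n+b_*)\to\zeta$. Each point of $\Gamma$ is a limit of points of $\Gamma_{s_n}$. Compare these points with $(a_nT_n,b_nU_n)$, divide by $(1+a_n/a_*)(1+b_n/b_*)$ and take the limit. This gives
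\begin{equation}\label{eq:scale}
(\xi t-(1-\xi)t')(\zeta u-(1-\zeta)u')\ge0\qquad\text{for all }(t,u),(t',u')\in\Gamma .
\end{equation}
In particular $(2\xi-1)(2\zeta-1)tu\ge0$ on $\Gamma$. If $r>0$, then $\xi=\zeta$, so both equal $1/2$.

If $r=0$, then at least one of $\xi,\zeta$ equals $1/2$. Suppose that $\xi=1/2$. Since $\ell$ is not constant on its domain, there is an interior point $t$ at which $u=\ell'(t)$ exists and is nonzero. Letting $t'\to t$ from both sides in \eqref{eq:scale} gives $(2\zeta-1)u=0$. Suppose instead that $\zeta=1/2$. The same argument applies to the convex conjugate of $\ell$. It is not constant on its domain, because $\ell$ is not positively homogeneous up to a constant. Thus $\xi=\zeta=1/2$, and the claim is proved.

\medskip
For small $s>0$, the problem with $\ell^{(s)}$ has a minimizer. It is nonzero, because $(\ell^{(s)})'(0)\B^T\mathbf 1\ne0$. Its multiplier is also nonzero. Otherwise $r=0$ and $\B\xh$ would be a nonzero multiple of $\mathbf 1$.

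By the claim, there are $n_0$ and $s_0>0$ such that these pairs have scales within a factor two of $(a_*,b_*)$ whenever $n\ge n_0$ and $0<s\le s_0$. Fix $n\ge n_0$ and let $s\to0$. A limit point is a regular pair $(\xh,\ub)$ for $(\ell,r)$.

By convex duality, every minimizer of \eqref{eq:erm} satisfies the optimality conditions with this same $\ub$. The claim with $s_n=0$ shows that all nonzero minimizers have the stated limits. The set of minimizers is convex, so for large $n$ it does not contain $0$. Finally, the limits determine $\mu_*$, $\alpha_*$ and $\lambda_*=\theta\alpha_*/b_*$, so the solution is unique. \qed

\section{Proof of Proposition \ref{prop:hinge}}\label{app:D}
These losses are neither constant nor positively homogeneous up to a constant, and $\delta_f^\star\ge2$. So only solvability needs proof.

\emph{Necessity in (i).} A solution of \eqref{eq:sys} gives a $0$-solution with $U\le0$. So $\theta=\E[(G+cZ)U]\le\|(G+cZ)_-\|$ for all $c$, and $\delta\ge\delta_f^\star$. Suppose that equality holds. Then $Z$ takes both signs, the infimum is attained at some $c$, and $\theta U=(G+cZ)_-$. Lemma \ref{lem:rigid} gives $c=\mu/\alpha$, so $T\ge0$. This is impossible, because the proximal map of a finite loss is onto $\R$.

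\emph{Sufficiency.} Fix a realization as in Appendix \ref{app:C}. In case (i) with $\delta>\delta_f^\star$, the continuous function $\|(\mu Z+\alpha G)_-\|-\theta\alpha$ is positive on the half circle $\mu^2+\alpha^2=1$, $\alpha\ge0$. By the last step in the proof of Lemma \ref{lem:embed}, for large $n$ no $\x\ne0$ has $\B\x\ge0$.

In both cases the objective is therefore coercive and has a minimizer. The minimizer is nonzero, because $\ell'(0)\B^T\mathbf 1\ne0$. It is regular, because $\ub=0$ would give $\B\xh>0$ in case (i) and $\B\xh\in\R\mathbf 1$ in case (ii).

Along a subsequence, the resulting $(T_n,U_n)$ converge in $L^2$ and almost everywhere to a $0$-solution, and the scales converge to $a,b\in[0,\infty]$. Here $\E[TU]=0$ and $\E[GU]=\theta$, so $U$ is not constant. Nor is $T$, since $\E[GT]=\alpha(1-\theta^2)>0$. By \eqref{eq:back} and closedness of the graph of $\partial\ell$, it suffices to show that $a,b\in(0,\infty)$.

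Suppose that $a=\infty$. We have $\E\ell(a_nT_n)\le\ell(0)$. In case (ii), $\ell$ grows at least linearly in both directions, so $T=0$, a contradiction. In case (i), $\ell$ grows at least linearly to the left, so $T\ge0$. As $U\le0$ and $\E[TU]=0$, we get $TU=0$. Thus $\theta U=(G+\tau Z)_-$ with $\tau=\mu/\alpha$. Now $\E[ZU]=0$ says that $\tau$ minimizes $c\mapsto\E(G+cZ)_-^2$. Hence $\delta=\delta_f^\star$, a contradiction.

So $a<\infty$. Since $\partial\ell$ is locally bounded and $U\ne0$, also $b<\infty$, and $bU\in\partial\ell(aT)$. If $a=0$, then $bU=\ell'(0)\ne0$ and $U$ is constant, a contradiction. If $b=0$, then $aT$ minimizes $\ell$ almost surely. In case (ii) this makes $T$ constant. In case (i) it gives $T>0$, and hence $\E[TU]<0$. Both are contradictions. \qed

\end{document}
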